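\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\epsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\begin{document}

\title[Subgroups of arbitrary depth]{Generation and growth of subgroups of arbitrary depth in almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite almost simple group. Burness, Liebeck and Shalev have studied the generation and growth of subgroups in the top three levels of the subgroup lattice of $G$. Here we treat the whole lattice. We prove that every subgroup of index $n$ is generated by $\frac12\log_2 n+O(1)$ elements, even when these are chosen at random, and that for every $t$ there are at most $n^{t/2+O(1)}$ subgroups of depth $t$ and index $n$. We also determine the subgroup growth of the class of almost simple groups: the largest possible number of subgroups of index at most $n$ is $n^{(1/24+o(1))\log_2 n}$. The constants $1/2$ and $1/24$ are best possible. All three results rest on a square root bound for the abelian quotients of subgroups of $G$.
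\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much is known about the subgroups near the top of the subgroup lattice of a finite almost simple group $G$. The maximal subgroups are boundedly generated, and also randomly generated by boundedly many elements \cite{BLS13, LMT}, and in a simple group there are at most $n^{1+o(1)}$ of them of index $n$ \cite{LMS}. Burness, Liebeck and Shalev \cite{BLS17} showed that second maximal subgroups need at most $70$ generators, unless $G$ has socle ${\rm L}_2(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$; see \cite{MC} for recent improvements. They also proved that a bound without exceptions exists if and only if there are only finitely many primes $r$ for which some number $(q^r-1)/(q-1)$, with $q$ a prime power, is prime. At the third level they found that there is no bound at all, although the number of subgroups of index $n$ remains polynomial in $n$. We refer to \cite[Section 4]{Bur} for a survey.

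This work leaves two general questions. What controls the number of generators of an arbitrary subgroup of $G$? And is the growth polynomial at every level of the lattice? In this paper we answer both questions, with the best possible constants. We do not settle the problem about primes, and our theorems are independent of it. Logarithms are to base $2$ unless indicated otherwise.

For a finite group $H$, let $d(H)$ be the minimal number of generators, and let $\nu(H)$ be the least $k$ such that $k$ random elements generate $H$ with probability at least $1/e$. Schreier's formula bounds $d(H)$ linearly in terms of the index of $H$ in $G$. Our first result gives the true bound.

\begin{theorem}\label{t:gen}
There is an absolute constant $c$ such that if $H$ is a subgroup of index $n$ in a finite almost simple group, then
\[
d(H) \leqs \nu(H) \leqs \tfrac12 \log n + c.
\]
\end{theorem}

A Sylow $2$-subgroup of ${\rm L}_2(2^k)$ has index $2^{2k}-1$ and needs $k$ generators, so this is sharp apart from the value of $c$. When $2^k-1$ is prime, these are the exceptional second maximal subgroups exhibited in \cite{BLS17}. Thus, relative to their index, those examples are extremal among all subgroups of all almost simple groups.

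As in \cite{BLS17}, the \emph{depth} of $H$ is the greatest length of a chain of subgroups from $H$ to $G$. We say that $H$ is \emph{$t$-maximal} if there is a chain $G=H_0>H_1>\cdots>H_t=H$ with each term maximal in the preceding one. Every subgroup of depth $t$ is $t$-maximal. Polynomial growth was previously known for depth at most $3$ (see \cite{LMS}, \cite[Corollary 6]{BLS13} and \cite[Theorem 6]{BLS17}).

\begin{theorem}\label{t:depth}
There is an absolute constant $c$ such that, for all positive integers $t$ and $n$, a finite almost simple group has at most $n^{t/2+c}$ subgroups that are $t$-maximal and have index at most $n$.
\end{theorem}

The coefficient $1/2$ cannot be lowered.

\begin{propn}\label{p:sharp}
Let $\e>0$. For every sufficiently large $t$ there is an integer $n$ and a finite simple group with more than $n^{(1/2-\e)t}$ subgroups of depth $t$ and index $n$.
\end{propn}

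Next we drop the restriction on the depth. Let $s_n(G)$ be the number of subgroups of $G$ of index at most $n$. The total number of subgroups has been estimated for arbitrary finite groups in \cite{BPS}, for simple groups in \cite{KTW}, and with the sharp constant for symmetric groups by Roney-Dougal and Tracey \cite{RT}. These estimates depend on $|G|$. The following result is in terms of the index alone, in the spirit of the theorems of Lubotzky and Nikolov \cite{LN} on arithmetic groups.

\begin{theorem}\label{t:growth}
As $n \to \infty$ we have
\[
\max_G \, s_n(G) = n^{\left(\frac{1}{24}+o(1)\right)\log n},
\]
where $G$ ranges over all finite almost simple groups. The same holds if $G$ ranges over the non-abelian finite simple groups.
\end{theorem}

Theorems \ref{t:gen}, \ref{t:depth} and \ref{t:growth} are all deduced from one structural result.

\begin{theorem}\label{t:ab}
There is an absolute constant $c$ such that if $H$ is a subgroup of index $n$ in a finite almost simple group, then $H/H'$ has a $c$-generator subgroup of index at most $n^{1/2}$.
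\end{theorem}

Some allowance for a boundedly generated subgroup is needed, as the Borel subgroups of ${\rm L}_2(q)$ show. For abelian $H$, the closest earlier result is Vdovin's theorem \cite{Vd} that $|H|^3<|G|$ when $G$ is simple and not ${\rm L}_2(q)$.

The proofs in \cite{BLS17} descend through the known lists of maximal subgroups. We do not use these lists. For a group of Lie type, we pass repeatedly to centralizers of semisimple elements of $H$ until only a unipotent group remains, and this reduces the problem to an inequality for sets of positive roots. We do rely on the Classification of Finite Simple Groups, and we make no attempt to compute the constants $c$.

We follow the notation of \cite{KL} for simple groups, and $G_0$ always denotes the socle of $G$. The letter $c$ stands for a positive absolute constant, which may change from one occurrence to the next. We write $m_k(H)$ for the number of maximal subgroups of index $k$ in $H$.

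Section \ref{s:prel} collects the results we quote. The proof of Theorem \ref{t:ab} occupies Sections \ref{s:alt}--\ref{s:lie}, which deal in turn with alternating groups, unipotent subgroups, and arbitrary subgroups of groups of Lie type. Theorems \ref{t:gen} and \ref{t:depth} and Proposition \ref{p:sharp} are proved in Section \ref{s:max}, and Theorem \ref{t:growth} in Section \ref{s:growth}.

\section{Preliminaries}\label{s:prel}

We begin with three results on linear groups. Parts (i) and (ii) are results about completely reducible groups; they apply to $X/O_p(X)$ because this group acts faithfully on the direct sum of the composition factors of the natural module.

\begin{thm}\label{t:lin}
Let $X \leqs {\rm GL}_m(Q)$, where $Q$ is a power of a prime $p$, and put $\bar X = X/O_p(X)$.
\begin{itemize}
\item[{\rm (i)}] {\rm (\cite{KR})} $d(\bar X) \leqs 3m/2$.
\item[{\rm (ii)}] {\rm (\cite{AG89})} $|\bar X/\bar X'| \leqs Q^m$.
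\item[{\rm (iii)}] {\rm (\cite{AG84})} If $Q=p$ and $X$ is irreducible on $V=\F_p^m$, then $|H^1(X,V)|<|V|$.
\end{itemize}
\end{thm}

The next result is due to Pyber; see \cite{Lub}, and also \cite{LPS}.

\begin{thm}\label{t:core}
A finite group has at most $k^c$ core-free maximal subgroups of index $k$.
\end{thm}

For an integer $j \geqs 0$, let $\iota_j(H)$ be the least index of a $j$-generator subgroup of $H/H'$.

\begin{lem}\label{l:iota}
Let $H$ be a finite group.
\begin{itemize}
\item[{\rm (i)}] $|H:H'H^{\ell}| \leqs \ell^j \iota_j(H)$ for every prime $\ell$.
\item[{\rm (ii)}] If $R \trianglelefteq H$ and $d(H/R) \leqs i$, then $\iota_i(H) \leqs |RH':H'|$ and $\iota_{i+j}(H) \leqs \iota_j(R)$.
\item[{\rm (iii)}] $\iota_{j+1}(H) \leqs \max\{1,\iota_j(H)/2\}$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (iii) are clear. In (ii), $H/H'$ is the product of an $i$-generator subgroup and $RH'/H'$, and the latter is a quotient of $R/R'$.
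\end{proof}

We will use some standard facts about an almost simple group $G$ (see \cite[Chapters 2 and 5]{KL}). First, every subgroup of $G/G_0$ has a normal series with at most three factors, each of which is cyclic or has order at most $6$.

Suppose $G_0$ is of Lie type in characteristic $p$. With finitely many exceptions, $G_0=\bG^F/Z(\bG^F)$, where $\bG$ is a simple simply connected algebraic group of rank $r$ and $F$ is a Steinberg endomorphism. The \emph{parameter} of $F$ is the real number $q \geqs \sqrt2$ such that some power $F^j$ is a Frobenius endomorphism for $\F_{q^j}$. We have
\begin{equation}\label{e:index}
|G| \leqs q^{cr^2}, \qquad |G_0:H| \geqs q^{r/c} \;\mbox{ for all $H<G_0$}.
\end{equation}
For the basic theory of $\bG$ and $F$ we refer to \cite{MT}.

\section{Symmetric and alternating groups}\label{s:alt}

The following result shows that the abelian quotients of a subgroup of $S_m$ are very small in comparison with its index.

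\begin{prop}\label{p:alt}
Let $H$ be a subgroup of index $n$ in $S_m$. Then $|H/H'| \leqs cn^{1/25}$, and $H$ has composition length at most $c(\log 2n)^2$.
\end{prop}

\begin{proof}
Join two points if some $3$-cycle in $H$ moves both of them. Let $\Delta_1,\ldots,\Delta_s$ be the connected components with more than one point, and let $\Gamma$ be the set of remaining points. Then $N=\prod_i {\rm Alt}(\Delta_i)$ is a normal subgroup of $H$. Put $z=2s+|\Gamma|$.

The group $H/N$ acts faithfully on a set of size $z$, consisting of $\Gamma$ and the two orientations of each $\Delta_i$ (that is, the two orbits of ${\rm Alt}(\Delta_i)$ on the orderings of $\Delta_i$). An abelian quotient of a permutation group of degree $z$ has order at most $3^{z/3}$ by \cite{KP}. Hence $|H/H'| \leqs 3^s3^{z/3} \leqs 3^z$. Also, $H$ has composition length at most $3s+\log z!$. So it suffices to show that $n \geqs \lceil z/2\rceil!$.

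For this we use Bochert's classical argument. Let $T$ consist of $\Gamma$ and two points of each $\Delta_i$. Then $|T|=z$ and $X=H \cap {\rm Sym}(T)$ contains no $3$-cycle. Let $B \subseteq T$ be a base for $X$ of minimal size, and suppose $|B|>z/2$. Then $T \setminus B$ is not a base, so some $1 \ne g \in X$ has its support in $B$. Take $b$ in this support, and $1 \ne h \in X$ fixing $B \setminus \{b\}$ pointwise. The supports of $g$ and $h$ meet precisely in $b$, so $[g,h]$ is a $3$-cycle, a contradiction. Thus $|B| \leqs z/2$. Since $H \cap {\rm Sym}(T\setminus B)=1$, we get $n \geqs \lceil z/2\rceil!$.
\end{proof}

\section{Unipotent subgroups}\label{s:unip}

In this section $\bK$ is a simple algebraic group of rank $r$ over $\bar\F_p$, with root system $\Phi$ and $N$ positive roots, so that $\dim \bK=2N+r$. Let $F$ be a Steinberg endomorphism of $\bK$ with parameter $q$. We will prove the following. The first inequality is the source of the constant $1/2$ in our theorems, and the second provides room to absorb error terms in large rank.

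\begin{prop}\label{p:unip}
If $P$ is a $p$-subgroup of $\bK^F$, then
\[
|P|\,|P/P'|^2 \leqs c\,q^{\dim \bK} \quad \mbox{and} \quad |P|\,|P/P'|^{41/20} \leqs q^{\dim \bK+cr}.
\]
\end{prop}

We first pass to a graded Lie algebra, as is usual in subgroup growth (see \cite{ANS}), and then to leading roots, as in Malcev's work on abelian subalgebras \cite{Mal}. Let $\fn$ be the Lie algebra over $\bar\F_p$ spanned by the positive root vectors $x_\alpha$ of a Chevalley basis. Recall that if $\alpha+\beta \in \Phi$ then $[x_\alpha,x_\beta]=\pm(j+1)x_{\alpha+\beta}$, where $j$ is maximal such that $\beta-j\alpha \in \Phi$.

\begin{lem}\label{l:roots}
Let $\fm$ be a subalgebra of $\fn$, and put $u=\dim \fm$ and $s=\dim \fm/[\fm,\fm]$.
\begin{itemize}
\item[{\rm (i)}] $u+2s \leqs 2N+r$, and $u+2s \leqs 26$ if $\Phi=D_4$.
\item[{\rm (ii)}] $u+\frac{41}{20}s \leqs 2N+cr$.
\end{itemize}
\end{lem}

\begin{proof}
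Order $\Phi^+$ by a linear functional which is injective on it. The \emph{leading root} of a non-zero element of $\fn$ is the largest root in its support. Let $\Psi$ be the set of leading roots of elements of $\fm$, and let $S$ consist of those members of $\Psi$ that are not leading roots of elements of $[\fm,\fm]$. Then $|\Psi|=u$ and $|S|=s$.

Call $\{\alpha,\beta,\alpha+\beta\} \subseteq \Phi^+$ a \emph{triple} if $[x_\alpha,x_\beta] \ne 0$. In this situation, the bracket of elements with leading roots $\alpha$ and $\beta$ has leading root $\alpha+\beta$. Therefore
\begin{equation}\label{e:triple}
\mbox{if $\{\alpha,\beta,\alpha+\beta\}$ is a triple and $\alpha,\beta \in \Psi$, then $\alpha+\beta \notin S$.}
\end{equation}
In particular, $S$ contains no triple. We use only \eqref{e:triple} and the inclusion $S \subseteq \Psi$. Note that if $\Phi \ne G_2$, then any three positive roots $\alpha,\beta,\alpha+\beta$ of equal length form a triple. Note also that the first inequality in (i) holds whenever $s \leqs (N+r)/2$.

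\medskip

\noindent \emph{Case 1: $\Phi$ is simply laced.}

\medskip

Normalize so that $(\alpha,\alpha)=2$, and let $h=2N/r$ be the Coxeter number. Each $\alpha \in \Phi^+$ lies in $h-2$ triples, and these partition the $2h-4$ other positive roots that are not orthogonal to $\alpha$. Since $S$ contains no triple, we have $\sum_{\beta \in S}(\alpha,\beta)^2 \leqs 4+(h-2)$ for each $\alpha \in S$. Now consider the symmetric operator $T(v)=\sum_{\alpha \in S}(v,\alpha)\alpha$ on the real span of $\Phi$. By the Cauchy--Schwarz inequality,
\[
\frac{4s^2}{r} = \frac{({\rm tr}\,T)^2}{r} \leqs {\rm tr}(T^2) = \sum_{\alpha,\beta \in S}(\alpha,\beta)^2 \leqs s(h+2).
\]
Hence $s \leqs r(h+2)/4=(N+r)/2$.

Let $\gamma$ be a positive root of height $j$, so $\sum_{\beta>0}(\gamma,\beta)=2j$. In a triple containing $\gamma$, the other two roots contribute $2$ to this sum if $\gamma$ is their sum, and $0$ otherwise. It follows that $\gamma$ is the sum of exactly $j-1$ pairs of positive roots. These pairs are disjoint, and if $\gamma \in S$ then each of them contains a root outside $\Psi$.

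Suppose $\Phi=D_4$, so $N=12$ and $s \leqs 8$. If $u \leqs 10$ then $u+2s \leqs 26$. If $u \geqs 11$ then all roots in $S$ have height at most $2$, so $s \leqs 7$ and again $u+2s \leqs 26$.

Next we prove (ii) for $\Phi=A_r$ or $D_r$. We may assume $\frac{41}{20}s>N$, so $s>r^2/5$. There are at most $r$ roots of each height, so the $i$th lowest root in $S$ has height at least $i/r$. Each root lies in at most $2r$ triples. Therefore
\[
2r(N-u) \geqs \sum_{\gamma \in S}({\rm ht}(\gamma)-1) \geqs \frac{s(s-2r)}{2r},
\]
and so $N-u \geqs (s-2r)/20$. Together with $2s \leqs N+r$, this gives (ii).

\medskip

\noindent \emph{Case 2: $\Phi=B_r$ or $C_r$.}

\medskip

The positive roots are $e_i \pm e_j$ $(i<j)$ and $z_i$, where $z_i=e_i$ in type $B$ and $z_i=2e_i$ in type $C$. Let $w_{ij}=w_{ji}$ be the number of the two roots $e_i \pm e_j$ that lie in $S$.

Suppose $w_{ij}=2$, with $i<j$. If $k \ne i,j$, then a positive root supported on $\{i,k\}$ and one supported on $\{j,k\}$ form a triple with one of $e_i \pm e_j$. Thus $w_{ik}w_{jk}=0$, and so $w_{ik}+w_{jk} \leqs 2$. Moreover, $z_i$ and $z_j$ are not both in $S$, because $\{e_i-e_j,z_j,z_i\}$ is a triple in type $B$ and $\{e_i-e_j,z_j,e_i+e_j\}$ is a triple in type $C$.

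Take a maximal family of disjoint pairs $\{i,j\}$ with $w_{ij}=2$, and say it has $b$ members. Deleting these pairs one at a time, we see that $\sum_{i<j}w_{ij} \leqs \binom r2+b$. At most $r-b$ of the $z_i$ lie in $S$. Hence $s \leqs \binom r2+r=(N+r)/2$, which gives (i). For (ii), discard the $r$ roots $z_i$ and apply Case 1 to the remaining system $D_r$. (Part (ii) is trivial when $r$ is bounded.)

\medskip

\noindent \emph{Case 3: $\Phi=F_4$ or $G_2$.}

\medskip

In $F_4$, the long roots and the short roots each form a system of type $D_4$. Applying Case 1 to both gives $u+2s \leqs 52$, as required.

In $G_2$ we must show that $s \leqs 4$. Let $a$ and $b$ be the short and long simple roots. The set $\{b,3a+b,3a+2b\}$ is always a triple. If $p \ne 2$ then so is $\{a,a+b,2a+b\}$. If $p=2$ then so are $\{a,b,a+b\}$, $\{a,2a+b,3a+b\}$ and $\{a+b,2a+b,3a+2b\}$. In each case no root lies in all the triples, so $S$ omits at least two of the six positive roots.
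\end{proof}

\begin{lem}\label{l:form}
Let $\mathfrak k$ be an $\F_Q$-form of $\fn$, and let $M$ be an $\F_p$-subalgebra of $\mathfrak k$. Then the conclusions of Lemma \ref{l:roots} hold for $u=\log_Q|M|$ and $s=\log_Q|M/[M,M]|$.
\end{lem}

\begin{proof}
Write $Q=p^f$. The algebra $\mathfrak k \otimes_{\F_p}\bar\F_p$ is the direct sum of $f$ Frobenius twists of $\fn$. Each is isomorphic to $\fn$, since $\fn$ is defined over $\F_p$. Put $\bar M=M \otimes_{\F_p}\bar\F_p$, and let $\fm_i$ be the projection to the $i$th summand of the set of elements of $\bar M$ whose first $i-1$ components vanish. Then
\[
fu=\dim \bar M=\sum_i \dim \fm_i, \qquad fs=\dim \bar M/[\bar M,\bar M] \leqs \sum_i \dim \fm_i/[\fm_i,\fm_i].
\]
Now apply Lemma \ref{l:roots} to each $\fm_i$.
\end{proof}

\noindent \textbf{Proof of Proposition \ref{p:unip}.}

We may assume $P \leqs \bU^F$, where $\bU$ is the product of the positive root subgroups with respect to an $F$-stable Borel subgroup and maximal torus.

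First suppose $\bK^F$ is not a Suzuki or Ree group. Filter $\bU$ by the heights of roots. By the Chevalley commutator formula, the associated graded Lie ring is $\fn$. The map $F$ acts on it as a $q$-semilinear automorphism, so $\fn^F$ is an $\F_q$-form of $\fn$. The induced filtration of $P$ yields an $\F_p$-subalgebra $M$ of $\fn^F$ with $|M|=|P|$. Since $[M,M]$ is contained in the subalgebra arising from $P'$, we have $|P/P'| \leqs |M/[M,M]|$. The result follows from Lemma \ref{l:form}.

In the remaining cases the second inequality is trivial, as $r \leqs 4$. Put $Q=q^2$. We may assume $Q>3$, and we note that $|P/P'| \leqs |C_P(x)|$ for all $x \in P$.

In ${}^2B_2(Q)$, the group $\bU^F$ has order $Q^2$, and it has a subgroup of order $Q$ outside which every element has centralizer of order $2Q$ \cite{Suz}. Thus $|P/P'| \leqs 2Q$ and $|P||P/P'|^2 \leqs 4Q^4 \leqs q^{10}$. In ${}^2G_2(Q)$, the group $\bU^F$ has order $Q^3$, and it has a subgroup of order $Q^2$ outside which every element has centralizer of order $3Q$ \cite{Ward}. Thus $|P/P'| \leqs Q^2$ and $|P||P/P'|^2 \leqs Q^7=q^{14}$.

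Finally, let $\bK^F={}^2F_4(Q)$, so $p=2$. Here $F$ interchanges long and short root subgroups, and it permutes the unit vectors $\alpha/|\alpha|$ by an isometry of order $2$ which preserves the fundamental chamber. Choose a vector $v$ in the open chamber that is fixed by this isometry, and filter $\bU$ by the weights $w(\alpha)=(v,\alpha)/|\alpha|$. This filtration is $F$-stable.

As $p=2$, there are only two kinds of non-trivial commutator relation. In the first, $\alpha$, $\beta$ and $\alpha+\beta$ have the same length, and then $w(\alpha+\beta)=w(\alpha)+w(\beta)$. In the second, $\alpha$ is short and $\beta$ is long, and the commutator involves $\alpha+\beta$ and $2\alpha+\beta$. These have weights $w(\alpha)+\sqrt2\,w(\beta)$ and $\sqrt2\,w(\alpha)+w(\beta)$, both greater than $w(\alpha)+w(\beta)$. It follows that the associated graded Lie ring is the direct sum of two copies of the algebra $\fn$ of type $D_4$, one for each root length. These are interchanged by $F$, and $F^2$ acts on each as the standard $Q$-power map. So projection to the first summand embeds the graded ring of $P$ in an $\F_Q$-form of $\fn$. By Lemma \ref{l:form}, $|P||P/P'|^2 \leqs Q^{26}=q^{52}$. \hfill $\square$

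\section{Groups of Lie type}\label{s:lie}

We now complete the proof of Theorem \ref{t:ab}. For use in Section \ref{s:growth} we prove a little more.

\begin{prop}\label{p:main}
There are absolute constants $c$ and $\eta>0$ such that if $H$ has index $n$ in an almost simple group $G$, then $\iota_c(H) \leqs n^{1/2}$. Moreover, $\iota_c(H) \leqs n^{1/25}$ if $n \leqs |G|^{\eta}$.
\end{prop}

Let $G_0=\bG^F/Z(\bG^F)$ be as in Section \ref{s:prel}, with rank $r$ and parameter $q$. For any finite group $H$ put $a(H)=|O_p(H)H':H'|$.

\begin{lem}\label{l:coprime}
If $H$ has index $n$ in $G_0$, then $a(H)^2 \leqs c^rn$ and $a(H)^{41/20} \leqs q^{cr}n$.
\end{lem}

\begin{proof}
Since $Z(\bG^F)$ is a central $p'$-group, we may replace $H$ by its preimage in $\bG^F$. Among the pairs $(\bK,J)$ such that $\bK \leqs \bG$ is an $F$-stable connected semisimple subgroup (possibly trivial) and
\[
J \leqs \bK^F, \qquad |\bK^F:J| \leqs n, \qquad a(J) \geqs a(H),
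\]
choose one with $\dim \bK$ minimal. The pair $(\bG,H)$ shows that there is one.

We claim that every $p'$-element $x \in J$ is central in $\bK$. Suppose not, and let $\mathbf C$ be the derived group of $C_{\bK}(x)^{\circ}$. This is an $F$-stable connected semisimple group of smaller dimension, and it contains all the unipotent elements of $C_{\bK}(x)$ (see \cite[Section 14]{MT}). Put $J_1=J \cap \mathbf C$, so that $|\mathbf C^F:J_1| \leqs |\bK^F:J|$. Let $R=O_p(J)$ and $R_1=C_R(x)$. Then $R_1=R \cap J_1 \leqs O_p(J_1)$. By coprime action $R=R_1[R,x]$, so $RJ'=R_1J'$. Hence
\[
a(J)=|R_1:R_1 \cap J'| \leqs |R_1:R_1 \cap J_1'| \leqs a(J_1),
\]
contradicting minimality. This proves the claim.

Thus $J=Z \times P$, where $Z \leqs Z(\bK)$ and $P$ is a $p$-group. We have $|Z| \leqs 2^r$ and $a(J)=|P/P'|$.

Passing to the simply connected cover of $\bK$ changes neither $|\bK^F|$ nor the isomorphism type of a Sylow $p$-subgroup. So we may regard $P$ as a subgroup of a direct product $\prod_i K_i$ of order $|\bK^F|$, with one factor for each $F$-orbit of simple components of $\bK$. Here $K_i=\bK_i^{F^{d_i}}$, where $\bK_i$ is simple of rank $r_i$, the parameter is $q_i=q^{d_i}$, and $\sum_i d_ir_i \leqs r$. The order formulae give $|K_i| \geqs 2^{-r_i}q_i^{\dim \bK_i}$.

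Let $P_i$ be the projection to $K_i$ of $P \cap \prod_{j \geqs i}K_j$. Then $|P|=\prod_i|P_i|$ and $|P/P'| \leqs \prod_i|P_i/P_i'|$. Applying Proposition \ref{p:unip} to each $P_i$, we get
\[
|P|\,a(J)^2 \leqs c^r|\bK^F|, \qquad |P|\,a(J)^{41/20} \leqs q^{cr}|\bK^F|.
\]
Since $|\bK^F| \leqs n|J| \leqs 2^rn|P|$, the result follows.
\end{proof}

The factors $c^r$ and $q^{cr}$ are too large when the rank is large and the index is small, so this range needs a separate argument. In the next two lemmas $G_0$ is classical, with natural module $V=\F_Q^m$. Here $Q=q^u$, where $u=2$ if $G_0$ is unitary and $u=1$ otherwise. Let $\tilde G \leqs {\rm GL}(V)$ be the corresponding quasisimple group, and for $H \leqs G_0$ let $\tilde H$ be its preimage in $\tilde G$.

\begin{lem}\label{l:ppd}
Suppose $m$ is sufficiently large, and let $k$ be an integer with $m^{1/3} \leqs k \leqs m/3$. If $H \leqs G_0$ has index $n \leqs q^{km/10}$, then $|H/H'| \leqs q^{7k^2}$.
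\end{lem}

\begin{proof}
Let $E$ be the set of integers $e$ with $m-k \leqs e \leqs m-2$ that are even if $u=1$, and odd if $u=2$. For $e \in E$, let $\pi_e$ be the largest divisor of $q^{ue}-1$ that is coprime to $q^i-1$ for all $1 \leqs i<ue$. The numbers $\pi_e$ are pairwise coprime divisors of $|\tilde G|$. The value at $q$ of the $ue$-th cyclotomic polynomial is at least $q^{\phi(e)}/4$, and it exceeds $\pi_e$ by a factor of at most $ue$. Hence $\pi_e \geqs q^{\phi(e)}/8m$.

The sums of $\phi(e)/e$ over the even and over the odd integers $e \leqs x$ are $2x/\pi^2+O(\log x)$ and $4x/\pi^2+O(\log x)$, respectively. As $e \geqs 2m/3$ on $E$, it follows that $\sum_{e \in E}\phi(e) \geqs km/8$ for large $m$. So the product of all but any one of the $\pi_e$ exceeds $q^{km/10}$, and cannot divide $n$. Therefore there are distinct $e_1,e_2 \in E$ such that $\pi_{e_1}$ and $\pi_{e_2}$ each have a prime factor dividing $|\tilde H|$.

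Let $e \in \{e_1,e_2\}$, let $\ell$ be such a prime factor of $\pi_e$, and let $S$ be a Sylow $\ell$-subgroup of $\tilde H$. Since $Q$ has order $e>m/2$ modulo $\ell$, the group $S$ is cyclic and $V=[V,S] \oplus C_V(S)$, with $[V,S]$ irreducible of dimension $e$. Thus $|N_{{\rm GL}(V)}(S)|$ divides $e(Q^e-1)|{\rm GL}_{m-e}(Q)|$. The Frattini argument, applied to $S\tilde H'$, gives $\tilde H=N_{\tilde H}(S)\tilde H'$. So $|H/H'|$ divides $e(Q^e-1)|{\rm GL}_{m-e}(Q)|$ for both values of $e$. As $\gcd(Q^{e_1}-1,Q^{e_2}-1) \leqs Q^k$, we conclude that
\[
|H/H'| \leqs m^2Q^{k+2k^2} \leqs q^{7k^2}. \qedhere
\]
\end{proof}

\begin{lem}\label{l:large}
Suppose $m$ is sufficiently large, and let $H$ have index $n$ in $G_0$. Then $|H/H'| \leqs n^{1/2}$, and $|H/H'| \leqs n^{1/25}$ if $\log_q n \leqs 10^{-5}m^2$.
\end{lem}

\begin{proof}
We may assume $H<G_0$, so $y=\log_q n \geqs m/c$ by \eqref{e:index}. If $y \leqs 10^{-5}m^2$, apply Lemma \ref{l:ppd} with $k=\lceil \max\{m^{1/3},10y/m\}\rceil$. For large $m$ this gives
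\[
\log_q|H/H'| \leqs 28\left(m^{2/3}+100y^2/m^2\right) \leqs 28m^{2/3}+0.028y \leqs y/25.
\]
Now assume $y>10^{-5}m^2$. The group $H/O_p(H)$ is a quotient of $\tilde H/O_p(\tilde H)$, so Theorem \ref{t:lin}(ii) and Lemma \ref{l:coprime} give
\[
|H/H'| \leqs Q^m a(H) \leqs q^{cm}n^{20/41}.
\]
This is at most $n^{1/2}$ for large $m$.
\end{proof}

\noindent \textbf{Proof of Proposition \ref{p:main}.}

Put $H_0=H \cap G_0$, so $|G_0:H_0| \leqs n$. Since $H/H_0$ is boundedly generated, it suffices by Lemma \ref{l:iota}(ii) to bound $\iota_c(H_0)$. We may assume $H_0<G_0$. By Lemma \ref{l:iota}(iii), we may also ignore constant factors and any finite set of groups $G$.

If $G_0$ is alternating then Proposition \ref{p:alt} applies. If $G_0$ is classical of large dimension then the result follows from Lemma \ref{l:large} and \eqref{e:index}, provided $\eta$ is small enough.

In the remaining cases $G_0$ is of Lie type and $r$ is bounded. By \eqref{e:index} we have $n>|G|^{\eta}$ if $\eta$ is small enough, so only the first assertion needs proof. Now $G_0$ has a faithful representation of bounded degree in characteristic $p$, so $d(H_0/O_p(H_0)) \leqs c$ by Theorem \ref{t:lin}(i). Lemmas \ref{l:iota}(ii) and \ref{l:coprime} give $\iota_c(H_0) \leqs a(H_0) \leqs cn^{1/2}$. \hfill $\square$

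\medskip

In particular, the proof of Theorem \ref{t:ab} is complete.

\section{Random generation and $t$-maximal subgroups}\label{s:max}

In this section we turn the bound on abelian quotients into a bound on the number of maximal subgroups. Let $\eta$ be the constant in Proposition \ref{p:main}.

\begin{prop}\label{p:mk}
If $H$ has index $n$ in an almost simple group $G$ and $k \geqs 2$, then $m_k(H) \leqs k^cn^{1/2}$. Moreover, $m_k(H) \leqs k^cn^{1/25}$ if $nk^2 \leqs |G|^{\eta}$.
\end{prop}

We need a lemma about arbitrary finite groups. As in \cite{Lub}, the maximal subgroups are sorted according to the socle of the associated primitive quotient.

\begin{lem}\label{l:mk}
Let $H$ be a finite group and let $k \geqs 2$. Let $\lambda$ be the number of $H$-isomorphism classes of chief factors of $H$ that are non-abelian or have order $k$. If $k$ is a power of a prime $\ell$, put
\[
\beta=\max\{|K:K'K^{\ell}| \,:\, K \leqs H,\; |H:K| \leqs k^2\},
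\]
and otherwise put $\beta=0$. Then $m_k(H) \leqs k^c(\lambda^2+\beta)$.
\end{lem}

\begin{proof}
Let $M$ be a maximal subgroup of index $k$, with core $N$. Suppose the primitive group $H/N$ has non-abelian socle. Then it has at most two minimal normal subgroups, and $N$ is the intersection of their centralizers in $H$. So there are at most $\lambda^2$ possibilities for $N$, and at most $k^c\lambda^2$ for $M$ by Theorem \ref{t:core}.

Otherwise the socle is an irreducible $\F_{\ell}H$-module $V$ of order $k$, and $M$ is the zero set of a cocycle in $Z^1(H,V)$. There are at most $\lambda$ possibilities for $V$, and it remains to bound the sum of the numbers $z(V)=|Z^1(H,V)|$.

Let $W$ be a finite $\F_{\ell}H$-module, and let $\xi:W \to \F_{\ell}$ be a linear map whose kernel contains no non-zero submodule. Let $K$ be the stabilizer of $\xi$ in $H$ and put $C=C_H(W) \leqs K$. For $\delta \in Z^1(H,W)$, the restriction of $\xi \circ \delta$ to $K$ is a homomorphism. If it is zero, then $\delta(C)$ is a submodule of $\ker \xi$, so $\delta$ vanishes on $C$. Therefore
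\begin{equation}\label{e:z}
z(W) \leqs |Z^1(H/C,W)|\,|K:K'K^{\ell}|, \qquad |H:K| \leqs |W|.
\end{equation}
Taking $W=V$ and using Theorem \ref{t:lin}(iii), we get $z(V) \leqs k^2\beta$.

Next take $W=V_1 \oplus V_2$, where $V_1$ and $V_2$ are non-isomorphic irreducible modules of order $k$, and let $\xi$ be non-zero on both summands. Put $\bar H=H/C$ and $C_1=C_{\bar H}(V_1)$. Then $C_1$ is faithful and completely reducible on $V_2$, so $|C_1/C_1'| \leqs k$ by Theorem \ref{t:lin}(ii). The restriction to $C_1$ of a cocycle in $Z^1(\bar H,V_1)$ is an $\bar H$-homomorphism, and it is determined by its composite with $\xi$. Hence
\[
|Z^1(\bar H,V_1)| \leqs k\,|Z^1(\bar H/C_1,V_1)| \leqs k^3,
\]
and similarly for $V_2$. Now \eqref{e:z} gives $z(V_1)z(V_2) \leqs k^6\beta$.

So all but at most one of the modules $V$ satisfy $z(V) \leqs k^3\beta^{1/2}$. The sum of the $z(V)$ is therefore at most $k^2\beta+k^3\lambda\beta^{1/2}$, and the result follows since $\lambda\beta^{1/2} \leqs \lambda^2+\beta$.
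\end{proof}

\noindent \textbf{Proof of Proposition \ref{p:mk}.}

Let $\theta=1/2$ or $1/25$, as appropriate, and apply Lemma \ref{l:mk}. By Proposition \ref{p:main} and Lemma \ref{l:iota}(i) we have $\beta \leqs k^c(nk^2)^{\theta}$.

The group $H_0=H \cap G_0$ has composition length at most $c(\log 2n)^2$. This is clear if $H_0=G_0$ or $|G|$ is bounded, and otherwise it follows from Proposition \ref{p:alt} or \eqref{e:index}. Within a cyclic normal section of $H$, any two chief factors of the same order are $H$-isomorphic. So $H/H_0$ contributes only a bounded amount to $\lambda$. Hence $\lambda^2 \leqs c(\log 2n)^4 \leqs cn^{\theta}$, and the result follows. \hfill $\square$

\medskip

\noindent \textbf{Proof of Theorem \ref{t:gen}.}

Let $c$ be as in Proposition \ref{p:mk} and put $d=\lceil \frac12\log n+c+3\rceil$. The probability that $d$ random elements fail to generate $H$ is at most
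\[
\sum_{k \geqs 2}m_k(H)k^{-d} \leqs n^{1/2}2^{c+2-d}\sum_{k \geqs 2}k^{-2} \leqs \frac12.
\]
Thus $d(H) \leqs \nu(H) \leqs d$. \hfill $\square$

\medskip

\noindent \textbf{Proof of Theorem \ref{t:depth}.}

We count the chains $G=H_0>H_1>\cdots>H_t$ with each term maximal in the preceding one and $|G:H_t| \leqs n$. Put $k_i=|H_{i-1}:H_i|$, so $k_1\cdots k_t \leqs n$. The number of possible sequences $(k_1,\ldots,k_t)$ is at most $n^2(\sum_{k \geqs 2}k^{-2})^t \leqs n^2$. By Proposition \ref{p:mk}, each sequence arises from at most $\prod_i k_i^cn^{1/2} \leqs n^{t/2+c}$ chains. \hfill $\square$

\begin{remk}\label{r:small}
If $n^2 \leqs |G|^{\eta}$, then the second part of Proposition \ref{p:mk} applies at every step of this argument. So in this case $G$ has at most $n^{t/25+c}$ subgroups that are $t$-maximal and have index at most $n$.
\end{remk}

\noindent \textbf{Proof of Proposition \ref{p:sharp}.}

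Let $k \geqs 5$ be a prime and let $G={\rm L}_2(2^k)$. Let $U$ be a Sylow $2$-subgroup, put $B=N_G(U)$, and let $W$ be a subgroup of index $2^j$ in $U$, where $j \leqs k-2$. By Dickson's list of the subgroups of $G$, every proper overgroup of $W$ lies in $B$. Since $k$ is prime, every non-trivial element of $B/U$ acts irreducibly on $U$. So each subgroup between $W$ and $B$ either contains $U$ or is contained in $U$. It follows that $W$ has depth $j+\omega+1$, where $\omega$ is the number of prime factors of $2^k-1$, counted with multiplicity. All these primes exceed $k$, so $\omega \leqs k/\log k$.

Given a large $t$, choose $k$ between $t\sqrt{\log t}$ and $2t\sqrt{\log t}$, and put $j=t-\omega-1$. Then $j=(1-o(1))t$ and $j=o(k)$. There are at least $2^{j(k-j)}$ choices for $W$, each of index $n=(2^{2k}-1)2^j<2^{2k+j}$. The result follows, since
\[
\frac{j(k-j)}{2k+j}=\left(\tfrac12-o(1)\right)t. \tag*{$\square$}
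\]

\begin{remk}
If there are infinitely many Mersenne primes, then for each $t \geqs 2$ we may take $\omega=1$ and $j=t-2$ above, and let $k \to \infty$. The exponent then tends to $t/2-1$. So in that event Theorem \ref{t:depth} is sharp for every $t$, apart from the value of $c$.
\end{remk}

\section{Subgroup growth}\label{s:growth}

It remains to prove Theorem \ref{t:growth}. Summing Theorem \ref{t:depth} over $t$ gives the right shape of bound, but not the right constant. To obtain the constant we reduce the count to abelian sections of $G$, where Theorem \ref{t:ab} can be applied directly.

Say that two subgroups are \emph{$C$-commensurable} if their intersection has index at most $C$ in each. Write ${\rm Pr}(A,X)$ for the probability that random elements of $A$ and $X$ commute. We use the following known results.

\begin{thm}\label{t:tools}
For each $C$ there is a number $C'$ such that the following hold for every finite group $X$ and subgroup $A$.
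\begin{itemize}
\item[{\rm (i)}] {\rm (\cite{BL})} If $|A:A \cap A^x| \leqs C$ for all $x \in X$, then $A$ is $C'$-commensurable with a normal subgroup of $X$.
\item[{\rm (ii)}] {\rm (\cite{Neu})} If ${\rm Pr}(X,X) \geqs 1/C$, then $X$ has a subgroup $Y$ with $|X:Y| \leqs C'$ and $|Y'| \leqs C'$.
\item[{\rm (iii)}] {\rm (\cite[Proposition 1.2]{DS})} If ${\rm Pr}(A,X) \geqs 1/C$, then there are subgroups $T \trianglelefteq X$ and $B \leqs A$ such that $|X:T|$, $|A:B|$ and $|[T,B]|$ are at most $C'$.
\end{itemize}
\end{thm}

\begin{lem}\label{l:comm}
A subgroup $A$ of a finite group $G$ is $C$-commensurable with at most $|G|^{C'}$ subgroups, where $C'$ depends only on $C$.
\end{lem}

\begin{proof}
Take $C$ to be an integer. A subgroup of index at most $C$ in $A$ is the stabilizer of $1$ under a homomorphism $A \to S_C$. Since $d(A) \leqs \log|G|$, there are at most $|G|^{\log C!}$ of these. A subgroup $C$-commensurable with $A$ is generated by one of them and at most $\log C$ further elements.
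\end{proof}

The next lemma is obtained by applying Theorem \ref{t:tools} after two greedy choices. The step involving reordered products is borrowed from the theory of rewritable groups \cite{Bly}.

\begin{lem}\label{l:sections}
For each $L \geqs 1$ there is a number $C$ with the following property. Every finite group $G$ has a set of at most $|G|^{C+2(\log|G|)/L}$ abelian sections $K/K_0$ such that each subgroup of $G$ is $C$-commensurable with a subgroup $J$ satisfying $K_0 \leqs J \leqs K$ for one of these sections.
\end{lem}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $L$, and commensurability is with bounded indices. Let $H \leqs G$. Choose $X \leqs H$ to maximize $\log|X|-Ld(X)$. Comparison with the trivial subgroup gives $d(X) \leqs (\log|G|)/L$. By maximality,
\begin{equation}\label{e:greedy}
|\la X,h_1,\ldots,h_j\ra:X| \leqs 2^{Lj} \quad \mbox{for all $j$ and all $h_1,\ldots,h_j \in H$}.
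\end{equation}
In particular $|X:X \cap X^h| \leqs |\la X,h\ra:X^h| \leqs 2^L$ for all $h \in H$. By Theorem \ref{t:tools}(i), $X$ is $C_1$-commensurable with some $N \trianglelefteq H$, where $C_1$ is bounded.

By \eqref{e:greedy}, any $j$ elements of $\bar H=H/N$ generate a subgroup of order at most $C_12^{Lj}$. Fix a bounded $j$ with $j!>C_12^{Lj}$. Then any $j$-tuple in $\bar H$ has two orderings with the same product. Hence there are two fixed orderings whose products agree for a proportion at least $\delta=(j!)^{-2}$ of all $j$-tuples. Cancel their common initial segment, let $x$ and $y$ be the two variables which now come first, and fix suitable values of the other variables. We obtain $a,b,a_1,b_1 \in \bar H$ such that
\[
xayb=ya_1xb_1
\]
for a proportion at least $\delta$ of the pairs $(x,y)$. For fixed $y$, the solutions $x$ form either the empty set or a coset of $C_{\bar H}(ya_1)$. Therefore ${\rm Pr}(\bar H,\bar H) \geqs \delta$. By Theorem \ref{t:tools}(ii), there are subgroups $N \leqs H_0 \trianglelefteq H_1 \leqs H$ such that $|H:H_1|$ and $|H_0:N|$ are bounded and $A=H_1/H_0$ is abelian. Note that $H_0$ is commensurable with $X$.

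Now put $\Gamma=N_G(H_0)/H_0$, and choose a subset $Y \subseteq A$ to minimize $\log|C_\Gamma(Y)|+L|Y|$. Then $|Y| \leqs (\log|G|)/L$. The group $\Delta=C_\Gamma(Y)$ contains $A$, and by minimality $|\Delta:C_\Delta(g)| \leqs 2^L$ for all $g \in A$. So ${\rm Pr}(A,\Delta) \geqs 2^{-L}$. Let $T \trianglelefteq \Delta$ and $B \leqs A$ be given by Theorem \ref{t:tools}(iii). Replacing $B$ by $B \cap T$, we may assume $B \leqs T$. Then $E=[T,B]$ is a normal subgroup of $T$ of bounded order, and $BE/E$ lies in $D/E=Z(T/E)$.

Let $K_0$, $J$ and $K$ be the preimages in $N_G(H_0)$ of $E$, $BE$ and $D$. Then $K/K_0$ is abelian. The preimage of $B$ has bounded index in both $J$ and $H$, so these two subgroups are commensurable.

Finally, we count the sections that arise. There are at most $|G|^{(\log|G|)/L}$ choices for $X$. By Lemma \ref{l:comm}, there are then boundedly many powers of $|G|$ as a bound for the choices of $H_0$. Next, $\Delta$ is determined by $Y$, which gives a further factor $|G|^{(\log|G|)/L}$. The numbers of choices for $T$ and $E$ are again at most a bounded power of $|G|$, by Lemma \ref{l:comm}. These data determine $K$ and $K_0$.
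\end{proof}

\noindent \textbf{Proof of Theorem \ref{t:growth}.}

For the lower bound, put $k=\lfloor \frac{5}{12}\log n\rfloor$ and $j=\lfloor 2k/5\rfloor$. A Sylow $2$-subgroup of ${\rm L}_2(2^k)$ has at least $2^{j(k-j)}$ subgroups of index $2^j$. Each has index less than $2^{2k+j} \leqs n$ in ${\rm L}_2(2^k)$, and
\[
j(k-j)=\left(\tfrac{6}{25}+o(1)\right)k^2=\left(\tfrac{1}{24}+o(1)\right)(\log n)^2.
\]

For the upper bound, fix $\e>0$ and let $G$ be almost simple. Every proper subgroup of index at most $n$ is $t$-maximal for some $t \leqs \log n$. So if $n^2 \leqs |G|^{\eta}$ then Remark \ref{r:small} gives $s_n(G) \leqs n^{(\log n)/25+c}$, as required.

Now assume $|G|<n^{2/\eta}$. Apply Lemma \ref{l:sections} with $L=\max\{1,8/(\e\eta^2)\}$. The number of sections is at most $n^{\e\log n+O(1)}$, where from now on implied constants depend only on $\e$. In view of Lemma \ref{l:comm}, it suffices to show that for each abelian section $A=K/K_0$, the number of subgroups $J$ with $K_0 \leqs J \leqs K$ and $|G:J| \leqs Cn$ is at most $n^{(\log n)/24+O(1)}$.

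By Theorem \ref{t:ab} applied to $K$, the group $A$ has a $c$-generator subgroup $B$ such that $|A:B|=2^a$ with $2a \leqs \log|G:K|$. Put $D=J/K_0$. The subgroup $D \cap B$ is $c$-generated, so there are at most $|G|^c$ choices for it. Given $D \cap B$ and $DB$, the number of choices for $D$ is at most
\[
|{\rm Hom}(DB/B,\,B/(D \cap B))| \leqs |G|^c.
\]
So we only need to count the subgroups $DB/B$ of $A/B$. Write $|A:DB|=2^x$, noting that there are at most $|G|$ possible values of the real number $x$. Since $2^x \leqs |K:J|$, we have
\begin{equation}\label{e:budget}
2a+x \leqs \log|G:J| \leqs y, \quad \mbox{where $y=\log(Cn)$}.
\end{equation}

For a prime $\ell$, a group of order $\ell^b$ has at most $4\ell^{i(b-i)}$ subgroups of index $\ell^i$ (see \cite[Lemma 4.2]{Sh}). Taking the product over the Sylow subgroups of $A/B$, we see that $A/B$ has at most $|G|^2\,2^{x(a-x)}$ subgroups of index $2^x$. Finally, \eqref{e:budget} gives
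\[
x(a-x) \leqs \frac{x(y-3x)}{2} \leqs \frac{y^2}{24}=\frac{(\log n)^2}{24}+O(\log n).
\]
Hence $s_n(G) \leqs n^{(1/24+\e)\log n+O(1)}$, and the proof is complete. \hfill $\square$

\end{document}
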